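\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}

\begin{document}
\title[Regular triangular forms of rank at least four]{A short proof of the classification of regular triangular forms of rank at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighted sum of triangular numbers is regular if it satisfies the local--global principle for nonnegative integers. Starting from the Kim--Oh list of ternary examples, M.~Kim classified such sums in four or more variables with the aid of a computer. We derive the classification from the same starting point by a short argument that can be checked by hand. The main observation is that, when there are local obstructions at only one prime, the set of represented integers has a period no larger than the fourth coefficient.
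\end{abstract}

\maketitle

\section{Introduction}

Put $P(x)=x(x+1)/2$. A {\it triangular form of rank $k$} is a polynomial
$$
f=a_1P(x_1)+\cdots+a_kP(x_k)
$$
with positive integer coefficients, which we abbreviate to $(a_1,\dots,a_k)$. Let $T(f)$ be its set of values on $\z^k$, and $T_p(f)$ its set of values on $\z_p^k$. We say that $f$ is {\it regular} if $T(f)$ contains every nonnegative integer lying in $T_p(f)$ for all primes $p$. (See \cite[Section 1]{K3} on why negative integers are left out.) Scaling does not affect regularity, so it is enough to study {\it primitive} forms, those with $\gcd(a_1,\dots,a_k)=1$. A regular form is {\it old} if one of its coefficients can be deleted without changing $T(f)$, and {\it new} otherwise.

The first examples are the universal forms, which take every nonnegative integer value. Gauss showed that $(1,1,1)$ is one, Liouville found all seven of rank three, and Bosma and Kane \cite{BK} treated arbitrary rank. Chan and Oh \cite{CO} proved that only finitely many primitive ternary forms are regular, and Kim and Oh determined them.

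\begin{thm}[{\cite[Theorem 4.10]{KO}}] \label{thmter}
The primitive regular triangular forms of rank three are the $49$ forms in Table \ref{tabter}.
\end{thm}

Let $\xi(f)$ be the least positive integer $b$ such that, for each odd prime $p$, the quadratic form $a_1y_1^2+\cdots+a_ky_k^2$ represents all of $b\z_p$ over $\z_p$. Such an integer always exists when $k\ge4$. It exists for $18$ of the forms in Table \ref{tabter}, and we write $\A$ for the set of these. We prove the classification in higher rank in the following shape.

\begin{thm} \label{thmmain}
Let $f=(a_1,\dots,a_k)$ be primitive, with $k\ge4$ and $a_1\le\cdots\le a_k$. Then $f$ is regular if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $(a_1,a_2,a_3)\in\A$, and $\xi(a_1,a_2,a_3)$ divides $a_j$ for all $j\ge4$;
\item $(a_1,a_2,a_3,a_4)$ is in Table \ref{tabfam} or Table \ref{tabspo}, and $\xi(a_1,a_2,a_3,a_4)$ divides $a_j$ for all $j\ge5$.
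\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{The infinite families. Here $a_4=c\mu p^{2r}$ with $1\le c\le C$, $r\ge0$ and $a_4\ge a_3$. The number $u$ is defined in Subsection \ref{subfam}.}
\label{tabfam}
\begin{tabular}{ccc|l}
\hline
$p$ & $u$ & $C$ & $(a_1,a_2,a_3;\mu)$\\
\hline
3 & 23 & 8 & $(1,1,3;1)$, $(1,3,3;3)$, $(1,3,9;9)$, $(1,3,27;27)$\\
3 & 16 & 5 & $(2,3,3;3)$, $(1,1,6;9)$, $(1,6,9;9)$\\
3 & 8 & 2 & $(1,3,4;9)$, $(1,3,12;27)$\\
3 & 5 & 1 & $(2,2,3;9)$, $(1,6,6;27)$, $(2,3,18;81)$\\
5 & 8 & 4 & $(1,5,10;5)$, $(1,2,5;25)$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The $18$ sporadic forms}
\label{tabspo}
\begin{tabular}{ll|ll}
\hline
$(a_1,a_2,a_3)$ & $a_4$ & $(a_1,a_2,a_3)$ & $a_4$\\
\hline
$(1,6,18)$ & $18,27,36$ & $(2,3,6)$ & $6,9,12$\\
$(1,7,7)$ & $7,14,21,28,35$ & $(2,3,27)$ & $27,54$\\
$(1,7,14)$ & $14,21,28$ & $(3,5,15)$ & $15,30$\\
\hline
\end{tabular}
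\end{table}

This quickly gives the three main theorems of M.~Kim \cite[Theorems 1.2--1.4]{K2}, to whom the classification is due.

\begin{thm} \label{thmkim}
\begin{enumerate}[(i)]
\item The primitive new regular forms of rank four are the forms in Tables \ref{tabfam} and \ref{tabspo} other than
$$
(1,1,3,4),\quad (1,1,3,5),\quad (1,3,3,6),\quad (1,3,9,18).
$$
\item Every regular form of rank at least five is old.
\item A primitive form of rank at least three is regular if and only if it consists of a form $g$ from Table \ref{tabter} or from part {\rm (i)}, together with further coefficients that are all divisible by $\xi(g)$. No further coefficient is allowed when $\xi(g)$ is undefined.
\end{enumerate}
\end{thm}

The list in (i) differs from \cite[Table 2]{K2} only in omitting $(1,3,3,6)$ and $(1,3,9,18)$. Their presence there is evidently a slip in the range of an exponent, since both are treated as old in \cite[Table 3]{K2}.

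In \cite{K2}, rank four is handled by tracing Watson transformations backwards from the universal forms. These transformations do not preserve newness, so one must first locate the $27$ places where it is lost, from $78$ computer-generated candidates, and then follow $29$ chains of preimages. Higher rank needs a second search, which produces $77$ triples of ten types.

Our argument treats all ranks together and ignores newness until the last step. If $f$ has local obstructions at only one prime, then $T(f)$ has a period at most $a_4$ (Lemma \ref{lemkey}). This disposes of $a_5,\dots,a_k$ at once. The first three coefficients come from one small table, and a single inequality, $8c<pu$, then accounts for all the infinite families, in both directions. Watson transformations are needed only when there are obstructions at several primes. Like \cite{K2}, we take Theorem \ref{thmter} as known. Beyond it we use only textbook facts about quadratic forms over $\z_p$; no result of \cite{K2} or \cite{BK} and no machine computation is required.

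Several ingredients are borrowed. Bounding a coefficient by an integer that the earlier ones miss is the escalation method of \cite{B,BK}, which is applied to regular forms in \cite{K1,K2}. Lemma \ref{lemred} is a version of \cite[Lemma 3.1]{K2}, with a different proof. Lemma \ref{lemwat} is Watson's descent \cite{W}, adapted to triangular forms in \cite{CO,KO,K2}. The count that bounds $p$ in Proposition \ref{propsec} follows \cite[Lemma 3.8]{K2}. Choosing one variable by residue class, and testing $a_4$ against the missing square class, also appear in \cite[Sections 4 and 5]{K2}.

Section \ref{secpre} recalls the local theory. Section \ref{secper} studies periods and restricts the first three coefficients. Section \ref{secqua} shows that the tabulated forms are regular, and Section \ref{sechigh} completes the proofs.

\section{Preliminaries} \label{secpre}

We write $g\perp h$ for the form obtained by joining the coefficients of $g$ and $h$, and call $g$ a {\it subform} of it. Clearly $T(g\perp h)=T(g)+T(h)\supseteq T(g)$, and likewise for $T_p$. By compactness, $T_p(f)$ is the closure of $T(f)$ in $\z_p$.

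Every element of $1+8\z_2$ is a square, so $P(\z_2)=\z_2$, and $T_2(f)=\z_2$ for primitive $f$. From now on $p$ and $q$ denote odd primes, and {\it order} means $\ord_p$. Let $\sigma(f)=a_1+\cdots+a_k$, let $\langle f\rangle$ be the quadratic form $\sum a_iy_i^2$, and let $Q_p(f)$ be its set of values on $\z_p^k$. Since $8P(x)+1=(2x+1)^2$,
\begin{equation} \label{eqloc}
n\in T_p(f)\iff 8n+\sigma(f)\in Q_p(f).
\end{equation}
We call $p$ a {\it bad prime} of $f$ if $T_p(f)\ne\z_p$. When $\xi(f)$ is defined, the bad primes are its prime divisors.

\begin{lem} \label{lemloc}
Let $f$ be a triangular form of rank $k$.
\begin{enumerate}[(i)]
\item $Q_p(f)$ is closed under multiplication by squares in $\z_p$, in particular by $1+p\z_p$. If $f$ is primitive, then $p\z_p\subseteq T_p(f)$.
\item If two coefficients $a,b$ have order $e$, then $Q_p(f)$ contains every element of order $e$. If moreover $-ab$ is a square in $\q_p$, or a third coefficient has order $e$, then $p^e\z_p\subseteq Q_p(f)$.
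\item Let $e$ be the largest order of a coefficient. If $k\ge4$, or if $\langle f\rangle$ is isotropic over $\q_p$, then $p^e\z_p\subseteq Q_p(f)$. If $k=3$ and $\langle f\rangle$ is anisotropic over $\q_p$, then $Q_p(f)$ is disjoint from $-a_1a_2a_3(\q_p^\times)^2$ and contains all other elements of $p^e\z_p$.
\end{enumerate}
\end{lem}

\begin{proof}
By Hensel's lemma $1+p\z_p$ consists of squares, so $p\z_p\subseteq P(\z_p)$, and (i) follows. Over $\mathbb F_p$, a nondegenerate binary form represents all nonzero elements, and a ternary form is isotropic. Lifting by Hensel's lemma gives (ii).

The statements over $\q_p$ that correspond to (iii) are in \cite[Chapter IV, Section 2.2]{S}. So it suffices to show that an element of $p^e\z_p$ represented over $\q_p$ lies in $Q_p(f)$. After multiplying variables by powers of $p$, we may take the form to be $p^{e-1}A(\mathbf x)+p^eB(\mathbf y)$, where $A$ and $B$ are diagonal with unit coefficients and $A$ may be empty. If $A$ or $B$ is isotropic modulo $p$, use (ii). Otherwise the two summands have orders $e-1+2\min_i\ord_p x_i$ and $e+2\min_i\ord_p y_i$. These differ in parity, so a value in $p^e\z_p$ can only come from integral $\mathbf x$ and $\mathbf y$.
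\end{proof}

\begin{rmk} \label{rmkxi}
A diagonal ternary form is isotropic over $\q_p$ exactly when all three orders have the same parity or some $-a_ia_j$ with $i\ne j$ is a square. This identifies $\A$ in Table \ref{tabter}: the other $31$ forms are anisotropic at $3$ or $5$. For each of the eleven nonuniversal forms in $\A$, and for $(2,3,6)$ and $(1,6,18)$, just one odd prime $p$ divides $a_1a_2a_3$. With $e$ as in (iii), reduction modulo $p^e$ shows that an element of order $e-1$ is missed, so $\xi=p^e$.
\end{rmk}

\section{Periods of regular triangular forms} \label{secper}

\subsection{Redundant coefficients}

\begin{lem} \label{lemper}
For a positive integer $b$ we have $Q_p(f)+b\z_p=Q_p(f)\cup b\z_p$, and the following are equivalent:
$$
{\rm (a)}\ T_p(f)+b\subseteq T_p(f);\qquad
{\rm (b)}\ T_p(f)+b\z_p=T_p(f);\qquad
{\rm (c)}\ b\z_p\subseteq Q_p(f).
$$
\end{lem}

\begin{proof}
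If $\gamma\in Q_p(f)\setminus b\z_p$, then $\gamma+b\z_p\subseteq\gamma(1+p\z_p)\subseteq Q_p(f)$. As $0\in Q_p(f)$, this proves the formula, which with \eqref{eqloc} shows that (b) and (c) are equivalent. Conditions (a) and (b) are equivalent because $T_p(f)$ is closed and the positive multiples of $b$ are dense in $b\z_p$.
\end{proof}

We call such a $b$ a {\it $p$-period} of $f$. A $p$-period of a subform is a $p$-period of $f$. The integers that are $p$-periods for all odd $p$ are the positive multiples of $\xi(f)$.

\begin{lem} \label{lemred}
\begin{enumerate}[(i)]
\item Let $g$ be primitive and regular, with $\xi(g)$ defined. Then $T(g)+\xi(g)\subseteq T(g)$. If $\xi(g)$ divides all coefficients of $h$, then $g\perp h$ is regular, $T(g\perp h)=T(g)$ and $\xi(g\perp h)=\xi(g)$.
\item Let $f=g\perp(b)$ be primitive and regular, with $T(f)=T(g)$. Then $g$ is primitive and regular, and $\xi(g)$ is defined and divides $b$.
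\end{enumerate}
\end{lem}

\begin{proof}
(i) Each $T_p(g)$ is stable under adding $\xi(g)\z_p$, so $T_p(g\perp h)=T_p(g)$. All the claims now follow from the regularity of $g$.

(ii) The set $T(f)$ determines both the gcd of the coefficients and the closures $T_p(f)$. Hence $g$ is primitive and regular, and $T_p(g)+b\subseteq T_p(f)=T_p(g)$ for all $p$.
\end{proof}

\subsection{Forms with at most one bad prime} \label{subone}

In this subsection $f=(a_1,\dots,a_k)$ is primitive and regular, $k\ge4$, $a_1\le\cdots\le a_k$, and $f$ has no bad prime other than $p$. If it has none at all, we take $p=3$. Thus $T(f)$ is the set of nonnegative integers in $T_p(f)$. In particular, for $n\ge0$ and $j<k$,
\begin{equation} \label{eqesc}
n\in T_p(f)\setminus T(a_1,\dots,a_j)\ \Longrightarrow\ a_{j+1}\le n.
\end{equation}

\begin{lem} \label{lemkey}
Put $g=(a_1,a_2,a_3)$. Let $g'=g$ if $\langle g\rangle$ is isotropic over $\q_p$, and $g'=(a_1,a_2,a_3,a_4)$ otherwise. Let $m$ be the largest order of a coefficient of $g'$. Then
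$$
T_p(f)=T_p(g)+p^m\z_p=T_p(g'),
$$
and $a_j$ is a $p$-period of $f$ for every $j\ge4$.
\end{lem}

\begin{proof}
By Lemma \ref{lemloc}(iii), $p^m$ is a $p$-period of $g'$, hence of $f$. Given an element of $T_p(f)$, its least nonnegative residue $n$ modulo $p^m$ therefore lies in $T(f)$. Since $n<p^m\le a_4$, it lies in $T(g)$. So
$$
T_p(f)\subseteq T_p(g)+p^m\z_p\subseteq T_p(g')\subseteq T_p(f).
$$
For $j\ge4$ we get $T_p(f)+a_j=(T_p(g)+a_j)+p^m\z_p\subseteq T_p(f)$.
\end{proof}

\begin{prop} \label{propsec}
We have $p\le7$, and $(a_1,a_2,a_3)$ is one of the $44$ triples allowed by the last column of Table \ref{tabsec}.
\end{prop}

\begin{proof}
We first show that $(p,a_1,a_2)$ labels a row of the table. Recall that $T(f)$ contains every nonnegative multiple of $p$.

Let $p=3$. Then $a_1\le3$. If $a_1=2$, then $a_2\le3$. If $a_1=1$, then $a_2\le9$, and $n=4$ in \eqref{eqesc} rules out $a_2=5,7,8$ by Lemma \ref{lemloc}(ii).

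Suppose $a_1=3$. Two coefficients prime to $3$ would put $1$ or $2$ in $T(f)$. So there is just one, say $a\ge4$, and it is the least element of $T(f)$ prime to $3$. Hence $3$ is not a $3$-period, and neither $(3,6)$ nor $(3,3,3)$ is a subform. Since $6\in T(f)$, exactly two coefficients equal $3$. Now $-6\in T_3(3,3)$, because $-42$ has order $1$. Thus $a-6\in T_3(f)$, which forces $a<6$. The triple $(3,3,5)$ is impossible, since $8\cdot2+11=3\cdot3^2$ would give $2\in T(f)$. Only $(3,3,4)$ remains.

Let $p\ge5$. Then $p$ is bad, so at most two coefficients are prime to $p$. Suppose there are two, $a\le b$. Every $n$ with $0<n<p$ and $p\nmid 8n+a+b$ lies in $T(f)$, hence in $T(a,b)$. So $T(a,b)$ misses at most one of $1,2,3,4$, which forces $a=1$ and $b\le4$. If $p=5$, then $b\in\{2,3\}$, as $-b$ is a nonsquare. For $b=1,2,3,4$, the set $T(1,b)$ misses $n=5,4,2,2$, for which $8n+1+b=42,35,20,21$. So if $p\ge7$, then $p=7$ and $b\in\{1,2,4\}$.

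Suppose instead that just one coefficient $a$ is prime to $p$. For $(p-1)/2$ integers $n\in[0,p-1]$, the number $(8n+a)/a$ is a nonzero square modulo $p$. These lie in $T(f)$, hence in $T(a)$. So $aP(\frac{p-3}2)\le p-1$, that is, $a(p-3)\le8$. Then $p\in\{5,7,11\}$ and $p\in T(f)\setminus T(a)$, so $(a_1,a_2)=(a,p)$. The pairs $(4,5)$, $(2,7)$, $(1,11)$ contradict \eqref{eqesc} with $n=2,5,4$, for which $8n+a+p=25,49,44$. The other four pairs are in the table.

It remains to find $c=a_3$, which is a multiple of $p$ if $p\ge5$. The number $B$ in the table is not in $T(a_1,a_2)$, and lies in $T_p(f)$ by Lemma \ref{lemloc}(i) or (ii). So $a_2\le c\le B$.

An entry ``$n$: $c\,[N]$'' records an integer $n\notin T(a_1,a_2)$ and the number $N=8n+a_1+a_2+c$. In each case $N$ is one of $a_1,a_2,c$ times a square in $\z_p$, or has the same order as two of them. So $n\in T(f)$. The symbol $*$ stands for all $c>n$ prime to $3$; for these, $N$ and two coefficients are units, and again $n\in T(f)$. With one exception $n<c$, contradicting \eqref{eqesc}. The exception is $(1,2,7)$ with $n=11$. There $7\mid a_j$ for $j\ge3$ and $11,4\notin T(1,2)$, so $11\notin T(f)$, again a contradiction. The last column lists the values not excluded.
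\end{proof}

\begin{table}[ht]
\caption{The first three coefficients}
\label{tabsec}
\footnotesize
\begin{tabular}{ccc p{5.9cm} l}
\hline
$p$ & $(a_1,a_2)$ & $B$ & excluded values, $n$: $c\,[N]$ & remaining $a_3$\\
\hline
3 & $(1,1)$ & 19 & 5: $*$;\quad 8: 15\,[81] & $1,\dots,6,9,12,18$\\
 & $(1,2)$ & 4 & & $2,3,4$\\
 & $(1,3)$ & 27 & 2: 5\,[25], 7\,[27];\newline 7: $*$, 15\,[75], 21\,[81], 24\,[84] & $3,4,6,9,12,18,27$\\
 & $(1,4)$ & 9 & 2: $*$ & $6,9$\\
 & $(1,6)$ & 30 & 4: $*$, 12\,[51], 15\,[54], 21\,[60], 24\,[63], 30\,[69] & $6,9,18,27$\\
 & $(1,9)$ & 18 & 4: $*$;\quad 7: 15\,[81] & $9,12,18$\\
 & $(2,2)$ & 3 & 1: $*$ & $3$\\
 & $(2,3)$ & 27 & 1: 4\,[17], 5\,[18], 7\,[20], 8\,[21];\newline 8: $*$, 15\,[84], 24\,[93];\quad 14: 21\,[138] & $3,6,9,12,18,27$\\
 & $(3,3)$ & & treated in the text & $4$\\
\hline
5 & $(1,2)$ & 11 & & $5,10$\\
 & $(1,3)$ & 5 & 2: 5\,[25] & none\\
 & $(1,5)$ & 35 & 13: 15\,[125], 20\,[130], 30\,[140], 35\,[145] & $5,10,25$\\
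 & $(2,5)$ & 10 & 1: 5\,[20] & $10$\\
 & $(3,5)$ & 10 & 4: 5\,[45], 10\,[50] & none\\
\hline
7 & $(1,1)$ & 8 & 5: 7\,[49] & none\\
 & $(1,2)$ & 14 & 11: 7\,[98];\quad 4: 14\,[49] & none\\
 & $(1,4)$ & 8 & 2: 7\,[28] & none\\
 & $(1,7)$ & 14 & & $7,14$\\
\hline
\end{tabular}
\end{table}

\subsection{Watson transformations}

Let $f$ be primitive of rank at least four, and let $p$ be a bad prime of $f$. Write $f=g\perp ph$, where $g$ consists of the coefficients prime to $p$, and put $F=p^2g\perp ph$. The gcd of the coefficients of $F$ is $p^\delta$, where $\delta=1$ if $f$ has a coefficient of order $1$, and $\delta=2$ otherwise. Set $\lambda_p(f)=p^{-\delta}F$.

\begin{lem} \label{lemwat}
We have $\xi(\lambda_p(f))=\xi(f)/p^\delta$. If $f$ is regular, then so is $\lambda_p(f)$.
\end{lem}

\begin{proof}
By Lemma \ref{lemloc}(ii), $\langle g\rangle$ is anisotropic modulo $p$. So a value of $\langle f\rangle$ is divisible by $p$ only when the variables of $\langle g\rangle$ are. Hence $Q_p(F)=Q_p(f)\cap p\z_p$, while $Q_q(F)=Q_q(f)$ for $q\ne p$. This gives the first claim.

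Let $f$ be regular, let $n\ge0$ be locally represented by $F$, and put $n'=n+\frac{p^2-1}8\sigma(g)$. The identity $P(px+\frac{p-1}2)=p^2P(x)+\frac{p^2-1}8$ shows that $f$ represents $n'$ locally, hence globally. So $8n'+\sigma(f)=8n+\sigma(F)$ is a value of $\langle f\rangle$ at odd integers. It lies in $Q_p(F)\subseteq p\z_p$, so we may divide the variables of $\langle g\rangle$ by $p$. This gives $n\in T(F)$.
\end{proof}

\section{Regular quaternary triangular forms} \label{secqua}

\subsection{The infinite families} \label{subfam}

Let $g=(a_1,a_2,a_3)$, with $\langle g\rangle$ anisotropic over $\q_p$. Put $d=a_1a_2a_3$, $\sigma=\sigma(g)$ and
$$
E=\{N\in\z : N>0,\ N\equiv\sigma \ (\mathrm{mod}\ 8),\ N\in-d(\q_p^\times)^2\}.
$$
Since $p^2\equiv1\pmod 8$, the elements of $E$ are the numbers $p^sw$, where $s\ge0$ has the parity of $\ord_pd$, and $w$ runs through a set of positive integers prime to $p$ that does not depend on $s$. Let $u$ be the least such $w$. For instance, if $g=(1,1,3)$, the conditions are $w\equiv2\pmod3$ and $3w\equiv5\pmod8$, so $u=23$.

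Each triple in Table \ref{tabfam} is regular by Theorem \ref{thmter}, is anisotropic at $p$, and has no other bad prime. The entry $C$ is the largest integer less than $pu/8$. The entry $\mu$ is the least power $p^v$ with $v\ge0$, $v\not\equiv\ord_pd\pmod 2$ and $Cp^v\ge a_3$. For all these triples,
\begin{equation} \label{eqtab}
\sigma\le(pu-8C)\mu\qquad\text{and}\qquad \mu\z_p\setminus -d(\q_p^\times)^2\subseteq Q_p(g).
\end{equation}
The inequality is read off from the table. The inclusion is Lemma \ref{lemloc}(iii), supplemented by Lemma \ref{lemloc}(ii) when $g=(1,1,3)$.

\begin{prop} \label{propfam}
The forms in Table \ref{tabfam} are regular.
\end{prop}

\begin{proof}
Write $b=a_4=cp^v$ with $p^v=\mu p^{2r}$. By \eqref{eqtab}, $8b+\sigma\le up^{v+1}$. We claim that for each $N\in E\cap b\z_p$ there is a triangular number $t$ with
$$
N-8bt\ge\sigma\quad\text{and}\quad N-8bt\notin E.
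$$
We use induction on $N$. The order $s$ of $N$ is one of $v+1,v+3,\dots$, so $N\ge up^s\ge 8b+\sigma$. If $p\nmid c$, then $N-8b$ has order $v$, and $t=1$ works. Otherwise $p=3$ and $b$ has order $v+1$. If $s\ge v+3$, then $N\ge9(8b+\sigma)$ and $N-24b$ has order $v+2$, so $t=3$ works.

If $s=v+1$, then $t=1$ works unless $N-8b\in E$. The elements of $E$ of order $v+1$ are all congruent modulo $3^{v+2}$, so in that case $N-8b$ has order at least $v+3$. Thus $N-8b=9N'$ with $N'\in E\cap b\z_3$. Take $t'$ for $N'$ by induction. Then $t=9t'+1$ is triangular and $N-8bt=9(N'-8bt')$. This proves the claim.

Now let $n\ge0$ lie in $T_p(g\perp(b))\subseteq T_p(g)+b\z_p$, and put $N=8n+\sigma$. If $N\in Q_p(g)$, then $n\in T(g)$. If not, Lemma \ref{lemper} and \eqref{eqtab} give $N\in E\cap b\z_p$. With $t$ as in the claim, \eqref{eqtab} gives $N-8bt\in Q_p(g)$, and so $n-bt\in T(g)$.
\end{proof}

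\subsection{The sporadic forms}

\begin{prop} \label{propspo}
The forms in Table \ref{tabspo} are regular.
\end{prop}

\begin{proof}
Apart from $(1,7,7,21)$ and $(1,6,18,18)$, each of these forms $f$ has a subform $rh$ with $h\in\A$ and $r\ge1$, as shown below. With $M=r\xi(h)$, Lemma \ref{lemred}(i) gives $T(f)+M\subseteq T(f)$.
\begin{center}
\small
\begin{tabular}{llll}
\hline
$(a_1,a_2,a_3)$ & $rh$ & $M$ & classes\\
\hline
$(1,7,7)$, $(1,7,14)$ & $(a_2,a_3,a_4)$ & 7 & $0,1,3,6$ mod $7$\\
$(2,3,6)$ & $(a_2,a_3,a_4)$ & 3 & $0,2$ mod $3$\\
$(2,3,27)$ & $(a_2,a_3,a_4)$ & 27 & $3j,2,5,11,20,23$ mod $27$\\
$(3,5,15)$ & $(3,15,15)$; $(5,15,30)$ & 15 & $0,3,5,8,9,14$ mod $15$\\
$(1,6,18)$ & $(1,6,27)$; $(6,18,36)$ & 27; 18 & $0,1,3,6,7$ mod $9$\\
\hline
\end{tabular}
\end{center}
The last column lists the values of $(a_1,a_2)$ modulo a common divisor of $a_3$, $a_4$ and $M$, with $j$ arbitrary. So these classes contain every locally represented integer. Their members in $[0,M)$ all lie in $T(a_1,a_2)$, except for $25=1+6+18$ in the last row. Hence $f$ is regular.

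For $(1,7,7,21)$, a locally represented $n\ge0$ is $t+7l$ with $t\in\{0,1,3,6\}$ and $l\ge0$. If $l\notin T(1,1,3)$, then $8l+5$ lies in the set $E$ of $(1,1,3)$, so $l\equiv2\pmod3$ and $l\ge8$. In that case replace $t$ by the triangular number $28,15,10,55$, respectively. This lowers $l$ by $4,2,1,7$ and moves it into $T(1,1,3)$.

For $(1,6,18,18)$, a locally represented $n\ge0$ is $0,1,3,6$ or $7$ modulo $9$. So $n=t+6l$ with $l\ge0$, where either $t\in\{0,1,3,6,10,15\}$ and $3\mid l$, or $t\in\{1,3,6,10\}$ and $l\equiv1\pmod3$. If $l\notin T(1,3,3)$, we are in the second case and $8l+7$ lies in the set $E$ of $(1,3,3)$, so $l\equiv7\pmod9$ and $l\ge25$. Replace $t$ by $91,21,78,28$, respectively. This lowers $l$ by $15,3,12,3$ and moves it into $T(1,3,3)$.
\end{proof}

\section{Regular triangular forms of rank at least four} \label{sechigh}

In the next two propositions $f=(a_1,\dots,a_k)$ is primitive and regular, with $k\ge4$ and $a_1\le\cdots\le a_k$.

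\begin{prop} \label{propone}
If $f$ has at most one bad prime, then it satisfies {\rm (i)} or {\rm (ii)} of Theorem \ref{thmmain}.
\end{prop}

\begin{proof}
We keep the notation of Subsection \ref{subone} and put $b=a_4$. The $44$ possibilities for $g=(a_1,a_2,a_3)$ are the $18$ forms in $\A$, the $14$ triples of Table \ref{tabfam}, the five triples of Table \ref{tabspo} other than $(3,5,15)$, and the following seven, which are anisotropic at $p$:
\begin{equation} \label{eqseven}
\begin{array}{ll}
(1,1,12),\ (1,9,12),\ (3,3,4) & (p=3,\ u=2),\\
(1,4,6),\ (2,3,12) & (p=3,\ u=1),\\
(1,2,10),\ (2,5,10) & (p=5,\ u=1).
\end{array}
\end{equation}
None of the $44$ has a bad prime other than $p$. So by Lemma \ref{lemkey}, the number $\xi(f)=\xi(a_1,\dots,a_4)=\xi(g')$ divides $a_j$ for all $j\ge4$. This settles the case $g\in\A$, and in the other cases it only remains to determine $b$.

Suppose $\langle g\rangle$ is anisotropic over $\q_p$, so that $m\ge1$, and use the notation of Subsection \ref{subfam}. By Lemmas \ref{lemper} and \ref{lemkey},
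$$
8T_p(f)+\sigma=Q_p(g)\cup p^m\z_p.
$$
This set contains $0$ and is stable under adding $b\z_p$, so it contains $b\z_p$. Let $s$ be whichever of $\ord_pb$ and $\ord_pb+1$ has the parity of $\ord_pd$. Then $up^s\in b\z_p\setminus Q_p(g)$, so $s\ge m$. Moreover, \eqref{eqesc} with $n=(N-\sigma)/8$ shows that
\begin{equation} \label{eqb}
8b+\sigma\le N\quad\text{whenever } N\in E,\ p^s\mid N \text{ and } N\ge\sigma.
\end{equation}
Write $b=cp^{s-1}$, where $c$ is a positive integer. If $up^s\ge\sigma$, then \eqref{eqb} gives $8c<pu$.

For the triples of Table \ref{tabfam}, $s\ge m$ does imply $up^s\ge\sigma$. So $c\le C$, and $g\perp(b)$ is in that table by the definition of $\mu$.

For the triples \eqref{eqseven} we have $pu<8$, so $up^s<\sigma$. Given $s\ge m$ and the parity of $s$, this leaves only $(1,1,12)$, $(1,4,6)$, $(2,3,12)$, $(1,2,10)$, with $s=1,1,2,1$. Taking $N=54,27,81,45$ in \eqref{eqb} gives $b<a_3$, a contradiction.

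Five triples remain. For each we have a divisor of $b$ and an integer $n\in T_p(g)\setminus T(g)$, so that $b\le n$:
$$
\begin{array}{c|ccccc}
g & (2,3,6) & (1,6,18) & (2,3,27) & (1,7,7) & (1,7,14)\\
\hline
\text{divisor of } b & 3 & 9 & 27 & 7 & 7\\
n & 14 & 43 & 54 & 41 & 83\\
8n+\sigma(g) & 123 & 369 & 464 & 343 & 686
\end{array}
$$
The first two triples are isotropic at $3$, and the divisor is $\xi(g)$. The last three are anisotropic at $p$, and the divisor comes from the fact that $s$ is even and at least $m$. For $(1,7,14)$, the bound $b\le83$ gives $s=2$, and then $N=294$ in \eqref{eqb} gives $b\le34$. The values of $b$ that are left are those in Table \ref{tabspo}.
\end{proof}

\begin{prop} \label{proptwo}
If $f$ has at least two bad primes, then $(a_1,\dots,a_4)$ is $(3,5,15,15)$ or $(3,5,15,30)$, and $15\mid a_j$ for all $j\ge5$.
\end{prop}

\begin{proof}
We use two facts about primitive regular forms of rank at least four.
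\begin{enumerate}[(A)]
\item Every bad prime $p$ is at most $7$. If $p\ge5$, some coefficient has order $1$, so $\lambda_p$ multiplies the coefficients prime to $p$ by $p$ and divides the others by $p$.
\item If $q$ is the only bad prime, then a coefficient with an odd prime factor other than $q$ is divisible by $\xi$.
\end{enumerate}
For (A), Lemma \ref{lemwat} lets us remove the other bad primes without changing the orders at $p$, and then Table \ref{tabsec} applies. For (B), the only triple in Table \ref{tabsec} with such a coefficient is $(1,1,5)$, and a form containing it has no bad prime. So the coefficient is some $a_j$ with $j\ge4$, and Lemma \ref{lemkey} applies.

Suppose first that $f$ has exactly two bad primes $q<p$. By (A), applying $\lambda_p$ a suitable number of times gives a regular form $f'$ with $\ord_p\xi(f')=1$. Since $p\z_p\subseteq Q_p(f')\ne\z_p$, exactly one coefficient $a$ of $f'$ is prime to $p$. The form $\lambda_p(f')$ has $q$ as its only bad prime and $pa$ as a coefficient. By (B), $\xi(f')/p$ divides $a$. So $a$ is a $q$-period of $f'$, and $q\mid a$.

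Put $t=(p^2-1)/8$. A value of $f'$ congruent to $at$ modulo $p$ involves a term $aP(x)$ with $p\mid 2x+1$, so it is at least $at$. For $1\le j\le at/p$, the nonnegative integer $at-pj$ therefore lies in $T_p(f')\setminus T(f')$, and hence not in $T_q(f')$. Thus
$$
-pj\notin T_q(f')\qquad(1\le j\le at/p).
$$
As $q\z_q\subseteq T_q(f')$, we get $at<pq$. Since $2t>p$, this forces $a=q$. Then $T_q(f')$ is a union of classes modulo $q$, and it includes a nonzero class because $f'$ is primitive. So $j$ cannot take all the values $1,\dots,q-1$, which means that $qt<p(q-1)$. This fails for $(p,q)=(7,3)$ and $(7,5)$.

Hence $(p,q)=(5,3)$ and $\xi(f')=15$. The set $T_3(f')$ consists of the classes $0,2$ modulo $3$, and $T_5(f')$ of the classes $0,3,4$ modulo $5$. So
$$
T(f')=\{n\ge0 : n\equiv0,3,5,8,9,14\ (\mathrm{mod}\ 15)\}.
$$
One coefficient of $f'$ is $3$ and the rest are multiples of $5$. As $5\in T(f')$, one of them is $5$. Any further coefficient $b$ has $b,b+5\in T(f')$, so $15\mid b$. Since $20\notin T(3,5)$ and $44\notin T(3,5,15)$, the form $f'$ is as described in the proposition.

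We must still show that $f=f'$. If not, then $f'=\lambda_5(f'')$ for a regular $f''$ with $\xi(f'')=75$. By (A), $f''$ has $15$ as a coefficient, and its only coefficient prime to $3$ is $1$ or $25$. If it is $1$, then $\lambda_3(f'')$ has $\xi=25$ and has $3$ as a coefficient, contrary to (B). If it is $25$, then $10\notin T(f'')$, although $10\in25+3\z_3\subseteq T_3(f'')$ and $10\in5\z_5\subseteq T_5(f'')$. So $f=f'$.

Finally, if $3,5,7$ were all bad, then removing $3$ by Lemma \ref{lemwat} would give the case $(p,q)=(7,5)$, which we have excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The conditions are sufficient by Theorem \ref{thmter}, Propositions \ref{propfam} and \ref{propspo}, and Lemma \ref{lemred}(i). They are necessary by Propositions \ref{propone} and \ref{proptwo}, since $\xi(3,5,15,15)$ and $\xi(3,5,15,30)$ divide $15$ by Lemma \ref{lemloc}(iii).
\end{proof}

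\begin{proof}[Proof of Theorem \ref{thmkim}]
Theorem \ref{thmmain} and Lemma \ref{lemred}(i) give (ii). They also show that every primitive new regular form of rank four is in Table \ref{tabfam} or \ref{tabspo}.

By Lemma \ref{lemred} and Theorem \ref{thmter}, a form in these tables is old exactly when it is $g\perp(b)$, up to order, with $g\in\A$ and $\xi(g)\mid b$. No tabulated form begins with a triple from $\A$, so $b$ must be smaller than the largest coefficient of $g$. If $\xi(g)>1$, Table \ref{tabter} leaves
$$
(1,3,3,6),\quad(1,3,9,18),\quad(1,1,9,18),\quad(1,9,9,18),
$$
and only the first two are tabulated. If $\xi(g)=1$, all coefficients are at most $5$. The tabulated forms with $a_4\le5$ are
$$
(1,1,3,4),\quad(1,1,3,5),\quad(1,1,3,3),\quad(1,3,3,3),\quad(2,3,3,3),
$$
and only the first two contain such a $g$. This proves (i).

In (iii), sufficiency is Lemma \ref{lemred}(i). Necessity follows from Theorems \ref{thmter} and \ref{thmmain}, because each of the four old tabulated forms $g\perp(b)$ has the same value of $\xi$ as $g$.
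\end{proof}

\begin{table}[ht]
\caption{The primitive regular ternary forms. The first six rows make up $\A$.}
\label{tabter}
\small
\begin{tabular}{c p{10cm}}
\hline
$\xi$ & forms\\
\hline
1 & $(1,1,1)$, $(1,1,2)$, $(1,1,4)$, $(1,1,5)$, $(1,2,2)$, $(1,2,3)$, $(1,2,4)$\\
3 & $(1,3,6)$\\
5 & $(1,5,5)$\\
9 & $(1,1,9)$, $(1,1,18)$, $(1,3,18)$, $(1,4,9)$, $(1,9,9)$, $(1,9,18)$, $(2,3,9)$\\
25 & $(1,5,25)$\\
27 & $(1,6,27)$\\
\hline
undefined & $(1,1,3)$, $(1,1,6)$, $(1,1,12)$, $(1,1,21)$, $(1,2,5)$, $(1,2,10)$, $(1,3,3)$, $(1,3,4)$, $(1,3,9)$, $(1,3,10)$, $(1,3,12)$, $(1,3,27)$, $(1,3,30)$, $(1,4,6)$, $(1,5,10)$, $(1,6,6)$, $(1,6,9)$, $(1,9,12)$, $(1,9,21)$, $(1,21,21)$, $(2,2,3)$, $(2,3,3)$, $(2,3,12)$, $(2,3,18)$, $(2,5,10)$, $(2,5,15)$, $(3,3,4)$, $(3,3,7)$, $(3,7,7)$, $(3,7,63)$, $(5,6,15)$\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{9}

\bibitem{B} M. Bhargava, {\it On the Conway--Schneeberger fifteen theorem}, Contemp. Math. {\bf 272} (2000), 27--37.

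\bibitem{BK} W. Bosma and B. Kane, {\it The triangular theorem of eight and representation by quadratic polynomials}, Proc. Amer. Math. Soc. {\bf 141} (2013), 1473--1486.

\bibitem{CO} W. K. Chan and B.-K. Oh, {\it Representations of integral quadratic polynomials}, Contemp. Math. {\bf 587} (2013), 31--46.

\bibitem{K1} M. Kim, {\it A classification of regular diagonal quadratic forms}, arXiv:2204.08018.

\bibitem{K2} M. Kim, {\it Regular triangular forms of rank exceeding 3}, arXiv:2209.13238.

\bibitem{K3} M. Kim, {\it Regular ternary sums of generalized polygonal numbers}, arXiv:2604.10901.

\bibitem{KO} M. Kim and B.-K. Oh, {\it Regular ternary triangular forms}, J. Number Theory {\bf 214} (2020), 137--169; numbering as in arXiv:1903.03392.

\bibitem{S} J.-P. Serre, {\it A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem{W} G. L. Watson, {\it Some problems in the theory of numbers}, Ph.D. thesis, University of London, 1953.

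\end{thebibliography}

\end{document}
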